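\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{mydef}[theorem]{Definition}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}

\title[Weak solutions for magnetic fluids]{Regularity, uniqueness and non-uniqueness of weak solutions to a diffuse interface model for magnetic fluids with unmatched densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the model for two incompressible magnetic fluids for which Kalousek, Mitra and Schl\"omerkemper constructed global weak solutions. We show that the magnetization and the order parameter of every weak solution lie in $L^2_tH^2_x$ for positive times. This holds up to $t=0$ in 2D, and in 3D if the initial magnetization is bounded. In 2D we prove that weak solutions are unique if the initial magnetization lies in $H^2$, or in $H^s$ for some $s>1$ when the densities agree. Uniqueness fails for $s=1$, even with smooth coefficients. As a special case, finite energy weak solutions of the two-dimensional Abels--Garcke--Gr\"un system are unique.
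\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain of class $C^2$, and let $Q_T=\Omega\times(0,T)$. The unknowns are the velocity $v$, the pressure $\Pi$, the magnetization $M:Q_T\to\R^3$, the order parameter $\phi$ and the chemical potential $\mu$. Set
\[
W=\tfrac12|\nabla M|^2+\tfrac1{4\alpha^2}(|M|^2-1)^2,\qquad G=\dvr(\xi(\phi)\nabla M)-\tfrac{\xi(\phi)}{\alpha^2}(|M|^2-1)M .
\]
The system introduced in \cite{KMS} is
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t(\rho v)+\dvr\bigl(v\otimes(\rho v+J)\bigr)-\dvr(2\nu(\phi)\D v)+\nabla\Pi=\mu\nabla\phi-G\nabla M,\\
&\dvr v=0,\\
&\partial_tM+v\cdot\nabla M=G,\\
&\partial_t\phi+v\cdot\nabla\phi=\Delta\mu,\\
&\mu=-\eta\Delta\phi+\Psi'(\phi)+\xi'(\phi)W
\end{aligned}\right.
\end{equation}
in $Q_T$, with $v=0$ and $\partial_nM=\partial_n\phi=\partial_n\mu=0$ on $\partial\Omega$, and with initial data $(v_0,M_0,\phi_0)$. Here $\alpha,\eta>0$, $\D v$ is the symmetric gradient, $(G\nabla M)_j=G\cdot\partial_jM$, and
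\[
\rho=\tfrac12(\widetilde\rho_1+\widetilde\rho_2)+\beta\phi,\qquad J=-\beta\nabla\mu,\qquad\beta=\tfrac12(\widetilde\rho_2-\widetilde\rho_1),
\]
where $\widetilde\rho_1,\widetilde\rho_2>0$ are the densities of the two fluids. The total energy is
\[
E(v,M,\phi)=\int_\Omega\Bigl(\tfrac12\rho|v|^2+\tfrac\eta2|\nabla\phi|^2+\Psi(\phi)+\xi(\phi)W\Bigr).
\]
The results are stated in Section~\ref{sec:results}. Section~\ref{sec:ideas} outlines the proofs, and Section~\ref{sec:bib} compares them with earlier work.

\subsection{Functional framework and main results}\label{sec:results}
\subsubsection{Functional settings}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $\overline f$ for the mean of $f$. We put $H^s=W^{s,2}(\Omega)$ and $H^2_n=\{u\in H^2:\partial_nu=0\}$. The solenoidal spaces are $L^2_{\dvr}$ and $H^1_{0,\dvr}$. The Leray projector is $\PP$, and $A=-\PP\Delta$ is the Stokes operator with domain $D(A)=H^2\cap H^1_{0,\dvr}$. On functions of mean zero, $\mathcal N$ is the inverse of the Neumann operator $-\Delta$, and $\|f\|_{-1}=\|\nabla\mathcal Nf\|$. We abbreviate $L^q(I;X)$ to $L^qX$ when the time interval is clear. The letter $\ell$ denotes nonnegative integrable functions of time, which may change from line to line.

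\subsubsection{Weak solutions}
\begin{assumption}\label{ass}
The functions $\xi,\nu\in C^1(\R)$ are bounded above and below by positive constants, $c_1\le\xi\le c_2$, and $\xi'$ is bounded. The potential $\Psi\in C([-1,1])\cap C^2((-1,1))$ satisfies $\Psi''\ge-\kappa$ and $\Psi'(s)\to\pm\infty$ as $s\to\pm1$. The data satisfy $v_0\in L^2_{\dvr}$, $M_0,\phi_0\in H^1$, $|\phi_0|\le1$ and $|\overline{\phi_0}|<1$.
\end{assumption}
The last condition is used implicitly in \cite{KMS}. The function $F(s)=\Psi(s)+\frac\kappa2s^2$ is convex.

\begin{mydef}\label{def}
A weak solution is a quadruple $(v,M,\phi,\mu)$ with
\begin{gather*}
v\in C_w([0,T];L^2_{\dvr})\cap L^2H^1_{0,\dvr},\qquad M,\phi\in C_w([0,T];H^1),\qquad\partial_tM\in L^2L^{3/2},\\
|\phi|<1\text{ a.e.},\qquad\Psi'(\phi)\in L^1(Q_T),\qquad\mu\in L^2H^1,\qquad G\in L^2(Q_T),
\end{gather*}
which solves \eqref{sys} weakly and satisfies $(v,M,\phi)(t)\to(v_0,M_0,\phi_0)$ in $L^2\times H^1\times H^1$ as $t\to0$. The spatial test functions are taken from $D(A)$ in \eqref{sys}$_1$, from $H^1$ in \eqref{sys}$_{3,4}$ and in the definition of $G$, and from $H^1\cap L^\infty$ in \eqref{sys}$_5$. This encodes the Neumann conditions.
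\end{mydef}

The main theorem of \cite{KMS} provides such a solution. It satisfies
\begin{equation}\label{energy}
E(v,M,\phi)(t)+\int_0^t\Bigl(\|\sqrt{2\nu(\phi)}\,\D v\|^2+\|\nabla\mu\|^2+\|G\|^2\Bigr)\le E(v_0,M_0,\phi_0)
\end{equation}
and, for some $p>2$ depending on $c_1,c_2$ and $\Omega$,
\[
M\in L^2W^{1,p},\qquad\phi\in L^2W^{2,\frac{2p}{p+2}},\qquad\Psi'(\phi)\in L^2L^{\frac{2p}{p+2}}.
\]
It also satisfies $\|M(t)\|_\infty\le e^{\delta t}\|M_0\|_\infty$ for some $\delta>0$.

\subsubsection{Main results}
The theorems below apply to every weak solution and do not assume \eqref{energy}.

\begin{theorem}\label{thm:reg}
Let $d\in\{2,3\}$ and let Assumption~\ref{ass} hold. Every weak solution has the following properties.

$(i)$ Put $\theta=1-\max\{1,\|M_0\|_\infty\}^{-2}\in[0,1]$. Then
\[
\|M(t)\|_\infty^2\le\bigl(1-\theta e^{-2c_1t/\alpha^2}\bigr)^{-1}\qquad\text{for all }t>0.
\]

$(ii)$ For every $\tau>0$,
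\begin{equation}\label{H2}
M,\phi\in L^2(\tau,T;H^2_n),\quad\Psi'(\phi)\in L^2(\tau,T;L^2),\quad\nabla M,\nabla\phi\in L^4(\tau,T;L^4).
\end{equation}
If $d=2$ or $M_0\in L^\infty$, then \eqref{H2} holds with $\tau=0$.

$(iii)$ If $d=3$, $\xi'$ has no zero in $[-1,1]$ and $M_0\notin L^8$, then \eqref{H2} is false for $\tau=0$.
\end{theorem}

\begin{theorem}\label{thm:2D}
Let $d=2$ and let Assumption~\ref{ass} hold. Suppose that $\partial\Omega$ is smooth and $\xi\in C^2$.

$(i)$ For every weak solution, $(v,M,\phi)\in C([0,T];L^2\times H^1\times H^1)$ and \eqref{energy} holds with equality. On $(\tau,T)$, for all $\tau>0$, $p<\infty$ and $\sigma<1$,
\[
v\in H^1L^2\cap L^2H^2,\quad M\in H^1H^\sigma\cap L^2H^{2+\sigma},\quad\phi\in L^\infty W^{2,p},\quad\mu\in L^\infty H^1\cap L^2H^3 .
\]

$(ii)$ If $M_0\in H^2_n$, the weak solution is unique.

$(iii)$ If $\widetilde\rho_1=\widetilde\rho_2$ and $M_0\in H^s$ for some $s>1$, the weak solution is unique.
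\end{theorem}

In $(ii)$ and $(iii)$ the data $v_0$ and $\phi_0$ only have finite energy, and $\phi_0$ may take the values $\pm1$. If $M$ is a constant unit vector, \eqref{sys} is the system of Abels, Garcke and Gr\"un \cite{AGG}. Hence $(ii)$ contains the following result.

\begin{cor}\label{cor}
In a smooth bounded planar domain, the finite energy weak solution constructed in \cite{ADG} for the Abels--Garcke--Gr\"un system, with constant mobility and gradient coefficient, is unique. The densities and viscosities are arbitrary.
\end{cor}

One would like to remove the hypothesis on $M_0$ from Theorem~\ref{thm:2D}. This is impossible.

\begin{theorem}\label{thm:non}
Let $\Omega$ be the unit disc and $0<b_-<b_+<1$. Let $\xi\in C^\infty(\R)$ equal $\xi_+$ on $(-\infty,b_-]$ and $\xi_->0$ on $[b_+,\infty)$, with $\xi'<0$ in between. There is $M_0\in H^1$, smooth outside the origin and with $|M_0|=1$, such that \eqref{sys} has two different weak solutions with data $(0,M_0,0)$. Both satisfy \eqref{energy} with equality. This holds for all admissible $\Psi,\nu,\alpha,\eta,\widetilde\rho_1,\widetilde\rho_2$.
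\end{theorem}

Thus the condition $s>1$ in Theorem~\ref{thm:2D}$(iii)$ is sharp. We do not decide uniqueness for unmatched densities when $M_0$ lies strictly between $H^1$ and $H^2_n$.

\subsection{Ideas of proof and related discussion}\label{sec:ideas}
At a fixed time, $(M,\phi)$ solves an elliptic system with critical quadratic terms. We apply De Giorgi's estimate at a scale chosen by the maximal function of the right hand side. This gives an $H^2$ bound that is \emph{linear} in $\|G\|+\|\mu\|$ and can therefore be integrated in time.

The obstacle to uniqueness is the difference of the fluxes $J$. Near $t=0$ we have no Lipschitz estimate for it, because $\Psi''$ is unbounded. Its main part is, however, the time derivative of a field $X$ controlled by $\|\phi_1-\phi_2\|_{-1}$. After testing with the solution $w$ of a dual problem, it appears only in the form $X_j(\partial_jv\cdot\partial_tw-\partial_tv\cdot\partial_jw)$. The most singular part of this expression is a Jacobian. The remaining part is handled by a H\"older estimate for $J$, which comes from the Moreau--Yosida regularization of the energy.

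In Theorem~\ref{thm:non}, the magnetic energy concentrated near the origin traps $\phi$ on one of the two plateaus of $\xi$. The two plateaus lead to different rates of energy decay, and monotonicity of the energy prevents a switch from the faster rate to the slower one.

\subsection{Bibliographical remarks}\label{sec:bib}
Weak solutions for magnetic fluids were constructed in \cite{KMS20} for matched densities and in \cite{KMS} for unmatched densities. The latter paper notes that its regularity does not suffice for uniqueness in 2D. We know of no later regularity or uniqueness result for \eqref{sys}.

Without magnetization, uniqueness of weak solutions in 2D for matched densities is due to Giorgini, Miranville and Temam \cite{GMT}. Our proof of Theorem~\ref{thm:2D}$(iii)$ follows their use of $A^{-1}$, with Yudovich's argument \cite{Yu}. For unmatched densities, Giorgini \cite{Gio} and Abels, Garcke and Giorgini \cite{AGGio} proved well-posedness of strong solutions. The paper \cite{AGGio} also proves weak--strong uniqueness and the regularization of $\phi$; see \cite{GLW} for a recent account. To our knowledge Corollary~\ref{cor} is new.

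Lemma~\ref{lem:CH} extends the Cahn--Hilliard estimate of \cite{AGGio} by a different proof, based on the regularization in \cite{Br}. Inequalities such as \eqref{point} go back to \cite{MS}. Testing with a material derivative, with time weights, is Hoff's method \cite{Hoff}.

Below we set $\eta=1$. Other values only change constants.

\section{An elliptic estimate and the proof of Theorem~\ref{thm:reg}}
\subsection{Auxiliary results}
\begin{lemma}\label{lem:F}
Let $1<p<\infty$ and $k\in L^p$. Let $\phi\in H^1$, with $|\phi|<1$ a.e.\ and $F'(\phi)\in L^1$, be a weak solution of $-\Delta\phi+F'(\phi)=k$, $\partial_n\phi=0$. Then $\|\phi\|_{W^{2,p}}+\|F'(\phi)\|_p\le C_p(1+\|k\|_p)$.
\end{lemma}
\begin{proof}
Let $T_n$ be $F'(\phi)$ truncated at $\pm n$. Test with $(\delta+T_n^2)^{(p-2)/2}T_n$, which is a nondecreasing Lipschitz function of $\phi$. Letting $\delta\to0$ and $n\to\infty$ gives $\|F'(\phi)\|_p\le\|k\|_p$. The $L^p$ theory of the Neumann problem gives the rest.
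\end{proof}

Put $\Omega_r(x)=\Omega\cap B_r(x)$, and let $\MM f$ be the maximal function of $|f|1_\Omega$. For $u\in W^{2,1}$, a.e.\ $x$ and $0<r\le R_0(\Omega)$,
\begin{equation}\label{point}
|\nabla u(x)|\le Cr\,\MM(\nabla^2u)(x)+Cr^{-1}\osc_{\Omega_r(x)}u .
\end{equation}
To see this, choose a cone in $\Omega_r(x)$ with vertex $x$ that contains a ball of radius $cr$. Let $\zeta$ be a standard bump function of integral one on this ball. Integration along rays gives
\[
\Bigl|\nabla u(x)-\int\zeta\nabla u\Bigr|\le C\int_{\Omega_r(x)}|\nabla^2u(y)||x-y|^{1-d}\,dy\le Cr\,\MM(\nabla^2u)(x),
\]
and integration by parts gives $|\int\zeta\nabla u|\le Cr^{-1}\osc u$.

We use two classical facts about a weak solution $M\in H^1$ of $\dvr(a\nabla M)=g\in L^2$, $\partial_nM=0$, where $a$ is measurable and $c_1\le a\le c_2$. First, $\nabla M\in L^p$ for some $p>2$ \cite{Gr}. Second, let $q=7/4>d/2$. For $x\in\Omega$ and $2r\le R\le R_0$,
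\begin{equation}\label{DG}
\osc_{\Omega_r(x)}M\le C\Bigl(\frac rR\Bigr)^\gamma\biggl[\inf_c\Bigl(R^{-d}\!\int_{\Omega_R(x)}\!|M-c|^2\Bigr)^{\frac12}+R^2\Bigl(R^{-d}\!\int_{\Omega_R(x)}\!|g|^q\Bigr)^{\frac1q}\biggr].
\end{equation}
Here $\gamma\in(0,1)$ and $C$ depend only on $\Omega,c_1,c_2$. This is De Giorgi's estimate \cite[Theorems 8.17, 8.22]{GT}, applied after flattening the boundary and reflecting.

\subsection{The elliptic system}
\begin{prop}\label{prop:ell}
Let $f,g\in L^2$ and $M,\phi\in H^1$, with $|\phi|<1$ a.e.\ and $F'(\phi)\in L^1$. Suppose that, weakly and with Neumann conditions,
\[
\dvr(\xi(\phi)\nabla M)=g,\qquad-\Delta\phi+F'(\phi)+\tfrac12\xi'(\phi)|\nabla M|^2=f .
\]
Assume $\|M\|_{H^1}\le L$ if $d=2$, and $\|M\|_\infty\le L$ if $d=3$. Then $M,\phi\in H^2_n$ and
\[
\|M\|_{H^2}+\|\phi\|_{H^2}+\|F'(\phi)\|+\|\nabla M\|_4^2+\|\nabla\phi\|_4^2\le C(L)\,(1+\|f\|+\|g\|).
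\]
\end{prop}
\begin{proof}
\emph{Step 1: $M,\phi\in H^2_n$.} Suppose that $\nabla M\in L^p$ with $2<p\le4$. Lemma~\ref{lem:F} gives $\phi\in W^{2,p/2}$. Since $\phi$ is bounded, $\nabla\phi\in L^p$. Testing the first equation with $\zeta/\xi(\phi)$, for smooth $\zeta$, shows that
\begin{equation}\label{lapM}
\Delta M=\bigl(g-\xi'(\phi)\nabla\phi\cdot\nabla M\bigr)/\xi(\phi)\in L^{p/2},\qquad\partial_nM=0.
\end{equation}
So $M\in W^{2,p/2}$. By \eqref{DG}, $M$ is $\gamma$-H\"older continuous. Optimizing \eqref{point} in $r$ yields
\[
|\nabla M|\le C_M\bigl(1+\MM(\nabla^2M)\bigr)^{\frac{1-\gamma}{2-\gamma}},\qquad\text{so}\qquad\nabla M\in L^{p\frac{2-\gamma}{2-2\gamma}}.
\]
The exponent has grown by a fixed factor. Starting from some $p>2$, we reach $p=4$ in finitely many steps.

\emph{Step 2: the estimate.} Let $H=(\MM|g|^q)^{1/q}$. Since $q<2$, we have $\|H\|\le C\|g\|$. For given $x$ choose $R=R_0(1+H(x))^{-1/2}$. The bracket in \eqref{DG} is then at most $C(1+L)$. For $d=2$ this uses an extension of $M$ and Poincar\'e's inequality. Hence for each $\eps>0$ there is $\vartheta=\vartheta(\eps,L)\le\frac12$ such that $\osc_{\Omega_r(x)}M\le\eps$ for all $r\le\vartheta R$. Choosing $r=\min\{\vartheta R,(\eps/\MM(\nabla^2M)(x))^{1/2}\}$ in \eqref{point} gives
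\[
|\nabla M|^2\le C\eps\,\MM(\nabla^2M)+C(\eps,L)(1+H)\qquad\text{a.e.}
\]
Therefore
\begin{equation}\label{key}
\|\nabla M\|_4^2\le C\eps\|M\|_{H^2}+C(\eps,L)(1+\|g\|).
\end{equation}
On the other hand, Lemma~\ref{lem:F}, the inequality $\|\nabla\phi\|_4^2\le C\|\phi\|_\infty\|\phi\|_{H^2}$ and \eqref{lapM} give
\[
\|M\|_{H^2}+\|\phi\|_{H^2}+\|F'(\phi)\|+\|\nabla\phi\|_4^2\le C\bigl(1+L+\|f\|+\|g\|+\|\nabla M\|_4^2\bigr).
\]
Insert \eqref{key} with $\eps$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}
$(i)$ For $0\le\theta<1$, the function $\Gamma(t)=(1-\theta e^{-2c_1t/\alpha^2})^{-1/2}\ge1$ solves $\Gamma'=-c_1\alpha^{-2}(\Gamma^2-1)\Gamma$. Test \eqref{sys}$_3$ with $(|M|-\Gamma)_+M/|M|\in L^\infty H^1$. This is the gradient of a convex function of $M$, so the diffusion term has the good sign. The transport term vanishes. Hence
\[
\frac12\frac d{dt}\int_\Omega(|M|-\Gamma)_+^2\le-\int_\Omega(|M|-\Gamma)_+\Bigl(\Gamma'+\frac{c_1}{\alpha^2}(\Gamma^2-1)\Gamma\Bigr)=0 .
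\]
This proves the claim for bounded $M_0$. Otherwise let $\theta\uparrow1$.

$(ii)$ For a.e.\ $t$, apply Proposition~\ref{prop:ell} with
\[
g=G+\tfrac{\xi(\phi)}{\alpha^2}(|M|^2-1)M,\qquad f=\mu+\kappa\phi-\tfrac{\xi'(\phi)}{4\alpha^2}(|M|^2-1)^2 .
\]
By $(i)$ if $d=3$, and by $M\in L^\infty H^1$ if $d=2$, one $L$ works on the whole time interval in question. Moreover $\|f\|+\|g\|\le C(1+\|\mu\|+\|G\|)$ there, and this is square integrable.

$(iii)$ If \eqref{H2} holds with $\tau=0$, then $\nabla M\in L^4(Q_T)$. The inequality $\|M\|_{12}^{12}\le C\|M\|_{W^{1,4}}^4\|M\|_6^8$ gives $M\in L^{12}(Q_T)$. By $(i)$ we may test \eqref{sys}$_3$ with $|M|^6M$ on $(s,T)$ for $s>0$. We get
\[
\|M(s)\|_8^8\le\|M(T)\|_8^8+C\int_{Q_T}\bigl(|M|^6|\nabla M|^2+|M|^{10}+|M|^8\bigr)<\infty .
\]
Letting $s\to0$ gives $M_0\in L^8$. \hfill$\Box$

\section{Regularization in dimension two}
In this section and the next, the hypotheses of Theorem~\ref{thm:2D} are in force. By Theorem~\ref{thm:reg}, every weak solution satisfies $v,\nabla\phi,\nabla M\in L^4(Q_T)$ and $M\in H^1L^2\cap L^2H^2_n$. Also $\partial_t\phi\in L^2(H^1)'$ and $\overline\phi=\overline{\phi_0}$. For $w\in H^1_{0,\dvr}$,
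\[
\int_\Omega(\mu\nabla\phi-G\nabla M)\cdot w=\int_\Omega\Sigma:\nabla w,\qquad\Sigma_{ij}=\partial_i\phi\,\partial_j\phi+\xi(\phi)\,\partial_iM\cdot\partial_jM .
\]
We use the Ladyzhenskaya and Agmon inequalities freely. We also use the product rules $H^{s_1}\cdot H^{s_2}\subset H^{s_1+s_2-1}$ for $s_1,s_2<1<s_1+s_2$, and $(H^1\cap L^\infty)\cdot H^\sigma\subset H^\sigma$ for $0\le\sigma<1$.

\subsection{The magnetization}
Let $V^s$ be the domain of $(1-\Delta)^{s/2}$ with Neumann conditions. Then $V^s\subset H^s$, with equality for $0\le s<\frac32$, and $V^2=H^2_n$.

\begin{lemma}\label{lem:M}
If $0<\sigma<1$ and $M(t_0)\in V^{1+\sigma}$, then $M\in L^\infty V^{1+\sigma}\cap L^2H^{2+\sigma}\cap H^1H^\sigma$ on $(t_0,T)$.
\end{lemma}
\begin{proof}
Put $a=\xi(\phi)$, $b=\nabla a-v$ and $h=-a\alpha^{-2}(|M|^2-1)M$. Then
\[
\partial_tM-a\Delta M=b\cdot\nabla M+h,\qquad b\in L^\infty L^2\cap L^2H^1,\qquad h\in L^2H^1 .
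\]
Consider first $\partial_ty-a\Delta y=k$, $\partial_ny=0$, on an interval $I$. We claim that the solution map is bounded as a map
\[
(y_0,k)\in V^{1+\sigma}\times L^2H^\sigma\ \longmapsto\ y\in\mathcal Y:=L^\infty V^{1+\sigma}\cap L^2V^{2+\sigma},
\]
uniformly in $I\subset(0,T)$. Use a Galerkin scheme with Neumann eigenfunctions. For $\sigma=0$, test with $y-\Delta y$. For $\sigma=1$, test also with $\Delta^2y$ and use
\[
\int_\Omega|\nabla a||\Delta y||\nabla\Delta y|\le\eps\|\nabla\Delta y\|^2+C_\eps\|\nabla a\|_4^4\|\Delta y\|^2 .
\]
Interpolation gives the intermediate values of $\sigma$.

For $\sigma<\theta<1$, the product rule gives
\[
\|b\cdot\nabla y\|_{L^2H^\sigma}\le C\|b\|_{L^{2/\theta}H^\theta}\|\nabla y\|_{L^{2/(1-\theta)}H^{1+\sigma-\theta}}\le C\|b\|_{L^{2/\theta}(I;H^\theta)}\|y\|_{\mathcal Y}.
\]
The norm of $b$ is small when $I$ is short. A contraction argument on finitely many intervals therefore solves $\partial_ty-a\Delta y=b\cdot\nabla y+h$, $y(t_0)=M(t_0)$, in $\mathcal Y$. Since $b\in L^4(Q_T)$, testing with $(1-\Delta)(y-M)$ shows that $y=M$. The equation then gives $\partial_tM\in L^2H^\sigma$.
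\end{proof}

If $M(t_0)\in H^2_n$, the lemma applies for all $\sigma<1$. On $(t_0,T)$ we then have, for all $p<\infty$,
\begin{equation}\label{R}
\nabla M\in L^\infty L^p\cap L^pL^\infty,\quad W\in L^\infty L^p,\quad G\in L^2L^4,\quad\partial_tW\in L^2(H^1)' .
\end{equation}
The last property follows from
\[
|\langle\nabla\partial_tM,\zeta\nabla M\rangle|\le C\|\partial_tM\|_{H^{3/4}}\|\zeta\nabla M\|_{H^{1/4}}\le C\|\partial_tM\|_{H^{3/4}}\|\nabla M\|_{H^{3/4}}\|\zeta\|_{H^1}.
\]
In Lemmas~\ref{lem:CH} and~\ref{lem:lin} we assume \eqref{R} and shift time so that $t_0=0$.

\subsection{The Cahn--Hilliard equation}
Let $\mathcal K=\{\psi\in H^1:|\psi|\le1,\ \overline\psi=\overline{\phi_0}\}$ and
\[
\mathcal E(t,\psi)=\int_\Omega\Bigl(\tfrac12|\nabla\psi|^2+\Psi(\psi)+\xi(\psi)W(t)\Bigr).
\]
We call $(\psi,\vartheta)$ \emph{admissible} if $\psi\in\mathcal K\cap H^2_n$ and $\vartheta=-\Delta\psi+\Psi'(\psi)+\xi'(\psi)W(t)\in H^1$. The pair $(\phi,\mu)$ is admissible for a.e.\ $t$. For admissible pairs,
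\begin{equation}\label{W2p}
\|\vartheta\|_{H^1}\le C(1+\|\nabla\vartheta\|),\qquad\|\psi\|_{W^{2,p}}\le C_p(1+\|\nabla\vartheta\|).
\end{equation}
For the first bound, test with $\psi-\overline\psi$ and use $F'(s)(s-\overline{\phi_0})\ge c|F'(s)|-C$. This step only needs $W$ bounded in $L^1$. The second bound is Lemma~\ref{lem:F}. Testing \eqref{sys}$_5$ with $-\Delta\phi$ gives
\begin{equation}\label{L4}
\|\nabla\phi\|_4^4\le C\|\phi\|_{H^2}^2\le C(1+\|\nabla\mu\|).
\end{equation}
Functions of mean zero satisfy $\|e\|_4\le C\|e\|_{-1}^{1/4}\|\nabla e\|^{3/4}$. Since $W\in L^\infty L^2$, Taylor's formula gives, for admissible $(\psi,\vartheta)$ and $\psi+e\in\mathcal K$,
\begin{equation}\label{semi}
\mathcal E(t,\psi+e)\ge\mathcal E(t,\psi)+\int_\Omega\vartheta e+\tfrac14\|\nabla e\|^2-C_0\|e\|_{-1}^2 .
\end{equation}

For $0<\lambda\le1/(4C_0)$, let $\phi_\lambda(t)$ minimize $\mathcal E(t,\psi)+\frac1{2\lambda}\|\psi-\phi(t)\|_{-1}^2$ over $\mathcal K$. By \cite[Theorem 4.3]{AW}, the $L^2$ subgradient of $\int\frac12|\nabla\psi|^2+F(\psi)$ at fixed mean exists only if $\psi\in H^2_n$ and $F'(\psi)\in L^2$. It then equals $-\Delta\psi+F'(\psi)$ up to a constant. Hence there is an admissible pair $(\phi_\lambda,\mu_\lambda)$ with
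\[
\psi_\lambda:=(\phi_\lambda-\phi)/\lambda=\Delta\mu_\lambda,\qquad\partial_n\mu_\lambda=0.
\]
The minimizer is unique by \eqref{semi}.

\begin{lemma}\label{lem:CH}
Assume \eqref{R}. Then $\partial_n\mu=0$ and, for all such $\lambda$,
\[
\operatorname*{ess\,sup}_{(0,T)}\,t\|\nabla\mu\|^2+\int_0^Tt\|\nabla\mu\|_{H^2}^2\le C,\qquad\int_0^Tt\|\nabla(\mu-\mu_\lambda)\|^2\le C\lambda .
\]
\end{lemma}
\begin{proof}
Put $\mathcal S=\lambda^{-1}(\mathcal E(t,\phi)-\mathcal E(t,\phi_\lambda))-\frac12\|\nabla\mu_\lambda\|^2$. Using \eqref{semi} at $\phi_\lambda$ and at $\phi$, we find
\begin{equation}\label{S}
\tfrac14\|\nabla\mu_\lambda\|^2\le\mathcal S\le\|\nabla\mu\|^2 .
\end{equation}
Let $s<t$. Apply \eqref{semi} at $\phi(t)$ with $e=\phi(s)-\phi(t)$, and use $\phi_\lambda(t)$ as a competitor at time $s$. This gives
\begin{align*}
\lambda\bigl(\mathcal S(t)-\mathcal S(s)\bigr)\le{}&\int_\Omega(\mu-\mu_\lambda)(t)\bigl(\phi(t)-\phi(s)\bigr)+C_\lambda\|\phi(t)-\phi(s)\|_{-1}^2\\
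&+\int_\Omega\bigl(\xi(\phi(s))-\xi(\phi_\lambda(t))\bigr)\bigl(W(t)-W(s)\bigr).
\end{align*}
Divide by $t-s$ and let $t-s\to0$. In the sense of distributions we obtain
\[
\lambda\mathcal S'\le\langle\partial_t\phi,\mu-\mu_\lambda\rangle+\langle\partial_tW,\xi(\phi)-\xi(\phi_\lambda)\rangle .
\]
Now insert \eqref{sys}$_4$. Adding the two instances of \eqref{semi} gives
\[
-\int_\Omega\nabla\mu_\lambda\cdot\nabla(\mu-\mu_\lambda)=\int_\Omega\psi_\lambda(\mu-\mu_\lambda)\le-\tfrac\lambda2\|\nabla\psi_\lambda\|^2+2C_0\lambda\|\nabla\mu_\lambda\|^2 .
\]
Therefore
\begin{equation}\label{Sineq}
\mathcal S'+\tfrac12\|\nabla\psi_\lambda\|^2+\lambda^{-1}\|\nabla(\mu-\mu_\lambda)\|^2\le C\mathcal S+\|\partial_tW\|_{(H^1)'}\,\Xi+\lambda^{-1}|\mathcal T|,
\end{equation}
where $\mathcal T=\int_\Omega(v\cdot\nabla\phi)(\mu-\mu_\lambda)$ and $\Xi=\lambda^{-1}\|\xi(\phi)-\xi(\phi_\lambda)\|_{H^1}$. By \eqref{L4},
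\[
\Xi\le C\bigl(\|\nabla\psi_\lambda\|+\|\nabla\phi\|_4\|\psi_\lambda\|_4\bigr)\le C\bigl(\|\nabla\psi_\lambda\|+(1+\|\nabla\mu\|)\|\nabla\mu_\lambda\|\bigr).
\]
So the term with $\partial_tW$ is at most $\frac18\|\nabla\psi_\lambda\|^2+\ell(1+\mathcal S)$. Here and below $\ell$ is independent of $\lambda$.

The singular potential drops out of $\mathcal T$. Indeed, every admissible pair satisfies
\[
\int_\Omega\vartheta\,v\cdot\nabla\psi=\int_\Omega\nabla\psi\otimes\nabla\psi:\nabla v+\int_\Omega W\,v\cdot\nabla\xi(\psi),
\]
and $\mathcal T=\int\mu\,v\cdot\nabla\phi-\int\mu_\lambda v\cdot\nabla\phi_\lambda+\lambda\int(\mu_\lambda-\overline{\mu_\lambda})\,v\cdot\nabla\psi_\lambda$. We bound $\|\nabla\phi\|_\infty$ and $\|\nabla\phi_\lambda\|_\infty$ by \eqref{W2p} and obtain
\begin{align*}
\lambda^{-1}|\mathcal T|&\le C\|\nabla v\|\bigl(\Xi+\|\nabla\psi_\lambda\|(1+\|\nabla\mu\|+\|\nabla\mu_\lambda\|)\bigr)\\
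&\le\tfrac18\|\nabla\psi_\lambda\|^2+\ell(1+\mathcal S)+C_1\|\nabla v\|^2\|\nabla(\mu-\mu_\lambda)\|^2 .
\end{align*}
We use this bound at times when $2C_1\lambda\|\nabla v\|^2\le1$. At all other times we use $|\mathcal T|\le\|v\|\|\nabla(\mu-\mu_\lambda)\|$, which gives
\[
\lambda^{-1}|\mathcal T|\le\tfrac1{2\lambda}\|\nabla(\mu-\mu_\lambda)\|^2+C\|\nabla v\|^2 .
\]
In both cases \eqref{Sineq} becomes
\[
\mathcal S'+\tfrac14\|\nabla\Delta\mu_\lambda\|^2+\tfrac1{2\lambda}\|\nabla(\mu-\mu_\lambda)\|^2\le\ell(1+\mathcal S).
\]
Multiply by $t$ and apply Gronwall's lemma. By \eqref{S}, $\int_0^T\mathcal S$ is bounded independently of $\lambda$. This proves the second assertion. The first follows as $\lambda\to0$, since $\|\nabla\mu_\lambda\|_{H^2}\le C\|\nabla\Delta\mu_\lambda\|$.
\end{proof}

For any weak solution, $M(t_0)\in H^2_n$ for a.e.\ $t_0$. So the two lemmas and \eqref{W2p} give the regularity of $M$, $\phi$ and $\mu$ stated in Theorem~\ref{thm:2D}$(i)$. Since the initial data are attained strongly, we also get $M,\phi\in C([0,T];H^1)$.

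\subsection{The momentum equation}
\begin{lemma}\label{lem:stokes}
There are $c,C>0$ such that, for a.e.\ $t$ and all $z\in D(A)$,
\[
-\int_\Omega\dvr(2\nu(\phi)\D z)\cdot Az\ge c\|z\|_{H^2}^2-C(1+\|\nabla\phi\|_4^4)\|\nabla z\|^2 .
\]
\end{lemma}
\begin{proof}
Write $Az=-\Delta z+\nabla\pi$ with $\overline\pi=0$. The left hand side equals
\[
\int_\Omega\nu(\phi)|Az|^2-2\int_\Omega(\D z\,\nabla\nu(\phi))\cdot Az-\int_\Omega\nu(\phi)\nabla\pi\cdot Az .
\]
The second term is handled by Ladyzhenskaya's inequality. For the third, note that $\nu(\phi)\in C([0,T];H^1)$. So we may write $\nu(\phi(t))=\nu'+\nu''$ with $\|\nu'\|_{H^1}\le\eps$ and $\|\nu''\|_{W^{1,\infty}}\le C_\eps$, uniformly in $t$.

The zero extension of $Az$ is divergence free. By the div--curl lemma \cite{CLMS}, the Hardy space norm of $\nabla\pi\cdot Az$ is at most $C\|\nabla\pi\|\|Az\|$. Since $H^1(\R^2)\subset BMO$, we get $|\int\nu'\nabla\pi\cdot Az|\le C\eps\|Az\|^2$. Next, $|\int\nu''\nabla\pi\cdot Az|=|\int\pi\nabla\nu''\cdot Az|\le C_\eps\|\pi\|\|Az\|$. The map $z\mapsto\pi$ is compact from $D(A)$ to $L^2$, so $\|\pi\|\le\delta\|Az\|+C_\delta\|\nabla z\|$ for every $\delta>0$. Choose first $\eps$ and then $\delta$ small.
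\end{proof}

Put $U=J/\rho$, $\dot w=\partial_tw+U\cdot\nabla w$ and $B=|\partial_t\phi|+|\nabla U|+|U||\nabla\phi|$. Assume \eqref{R}. Then $U\cdot n=0$ on $\partial\Omega$. For $2\le p<\infty$, Lemma~\ref{lem:CH} and \eqref{W2p} give $\|\nabla\phi\|_p^2\le C\|\phi\|_{W^{2,p}}\le Ct^{-1/2}$. Hence
\begin{equation}\label{B}
t\|B\|_p^2\le C\bigl(t\|\nabla\mu\|_{H^2}^2+\|\nabla v\|^2+t^{1/2}\|\nabla\mu\|\|\nabla\mu\|_{H^2}\bigr)\in L^1(0,T).
\end{equation}
We consider the forward and backward linear problems
\begin{equation}\label{lin}
\pm\rho\dot w-\dvr(2\nu(\phi)\D w)+\nabla q=g+\mathcal L(t)w,\qquad w(t)\in D(A).
\end{equation}
Here $g\in L^2(Q_T)$, and $\mathcal L(t)$ is linear with $\|\mathcal L(t)w\|\le\Lambda(t)\|\nabla w\|_4$ for some $\Lambda\in L^4(0,T)$.

\begin{lemma}\label{lem:lin}
Assume \eqref{R}, and let $0<\tau\le T$.

$(a)$ Let $0<\eps<\tau$. Prescribe $w\in H^1_{0,\dvr}$ at time $\eps$ for the sign $+$, or at time $\tau$ for the sign $-$. Then \eqref{lin} has a unique solution in $H^1L^2\cap L^2D(A)$ on $(\eps,\tau)$.

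$(b)$ Let $w$ be such a solution on $(\eps,\tau)$ for every $\eps>0$, with $w(\tau)=0$ for the sign $-$. Suppose that $\sup\|w\|^2+\int_0^\tau(\|\nabla w\|^2+t\|g\|^2)\le K_0$. Then for every $k>1$,
\[
\sup_{(0,\tau)}t^k\|\nabla w\|^2+\int_0^\tau t^k\bigl(\|\dot w\|^2+\|w\|_{H^2}^2\bigr)\le C(k,K_0),
\]
with a constant independent of $\tau$.
\end{lemma}
\begin{proof}
$(a)$ On $(\eps,\tau)$ we have $U\in L^2L^\infty$ and $\partial_t\phi\in L^2L^2$. Use a Galerkin scheme with Stokes eigenfunctions, and test with $\pm\partial_tw+\delta Aw$ for small $\delta>0$. Lemma~\ref{lem:stokes} and the bound $\int|\partial_t\phi||\nabla w|^2\le C\|\partial_t\phi\|\|\nabla w\|\|w\|_{H^2}$ close the estimate. The same estimate gives uniqueness.

$(b)$ Put $y=\int\nu(\phi)|\D w|^2$. Lemma~\ref{lem:stokes} and the equation give
\begin{equation}\label{st}
\|w\|_{H^2}^2+\|\nabla q\|^2\le C(\|\dot w\|^2+\|g\|^2)+\ell y .
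\end{equation}
Now test with $\dot w$. Since $U$ is tangential, $U\cdot\nabla w\in H^1_0$. Integrating by parts, we get
\[
\Bigl|-\int_\Omega\dvr(2\nu(\phi)\D w)\cdot\dot w-y'\Bigr|\le C\int_\Omega B|\nabla w|^2 .
\]
The field $U\cdot\nabla w-w\cdot\nabla U+w\dvr U$ is the divergence of an antisymmetric tensor in $H^1_0$, so it lies in $L^2_{\dvr}$. Hence $|\int\nabla q\cdot\dot w|\le C\|\nabla q\|\|Bw\|$.

Choose $p>2$ with $k=p/(p-2)$, and let $1/r=1/2-1/p$. The Gagliardo--Nirenberg inequality gives
\[
\int_\Omega B|\nabla w|^2\le C\|B\|_p\|w\|_r\|w\|_{H^2},\qquad\|Bw\|\le\|B\|_p\|w\|_r,\qquad\|w\|_r^2\le C(K_0)\,y^{2/p}.
\]
Together with \eqref{st}, these bounds yield
\[
\pm y'+c\bigl(\|\dot w\|^2+\|w\|_{H^2}^2\bigr)\le C\|g\|^2+\ell y+C\|B\|_p^2\,y^{2/p}.
\]
Multiply by $t^k$ and note that $t^ky^{2/p}=t\,(t^ky)^{2/p}\le t(1+t^ky)$. By \eqref{B} and $\int_0^\tau y\le C$, Gronwall's lemma applies to $t^ky$. For the sign $+$, start it along times $t_n\to0$ with $t_n^ky(t_n)\to0$.
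\end{proof}

\subsection{Proof of Theorem~\ref{thm:2D}$(i)$}
Assume \eqref{R}, and take $\eps>0$ with $v(\eps)\in H^1_{0,\dvr}$. Let $\tilde v$ solve \eqref{lin} with the sign $+$, with $\tilde v(\eps)=v(\eps)$ and
\begin{equation}\label{vlin}
\mathcal Lw=-\rho\,v\cdot\nabla w,\qquad g=-\phi\nabla\mu-G\nabla M\in L^2(Q_T).
\end{equation}
Since $\partial_t\rho+\dvr(\rho v+J)=0$, the difference $e=v-\tilde v$ is a weak solution of
\[
\partial_t(\rho e)+\dvr\bigl(e\otimes(\rho v+J)\bigr)-\dvr(2\nu(\phi)\D e)+\nabla q=0,\qquad e(\eps)=0 .
\]
By density, functions in $H^1L^2\cap L^2D(A)$ are valid test functions on $(\eps,T)$. Test with the backward solution of \eqref{lin} for $g=e$, $\mathcal Lw=\rho v\cdot\nabla w$ and $w(T)=0$. This gives $e=0$.

So $v$ has the stated regularity. On $(\tau,T)$ we may now test \eqref{sys}$_{1,3,4}$ with $v$, $-G$ and $\mu$, which gives the energy identity there. It remains to let $\tau\to0$. \hfill$\Box$

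\section{Uniqueness in dimension two}
Consider two weak solutions with the same data, and put
\begin{gather*}
u=v_1-v_2,\qquad N=M_1-M_2,\qquad\varphi=\phi_1-\phi_2,\\
Y=\|\varphi\|_{-1}^2+\|N\|^2,\qquad\mathcal D=\|\nabla\varphi\|^2+\|\nabla N\|^2 .
\end{gather*}

\subsection{The difference of the order parameters and magnetizations}
Suppose that $M_0\in H^s$ with $s>1$. By Lemma~\ref{lem:M}, the $M_i$ are bounded and $P=1+|\nabla M_1|+|\nabla M_2|\in L^\infty L^p$ for some $p>2$. By Sobolev's inequality and interpolation, for every $\eps>0$,
\begin{equation}\label{form}
\|P\varphi\|^2+\|PN\|^2\le\eps\mathcal D+C_\eps Y .
\end{equation}
Test the difference of \eqref{sys}$_4$ with $\mathcal N\varphi$, and the difference of \eqref{sys}$_3$ with $N$. We have $W_2\le CP^2$ and $|W_1-W_2|\le CP(|\nabla N|+|N|)$. Using the monotonicity of $F'$, we get
\begin{align*}
\tfrac12Y'+c\mathcal D\le{}&C\bigl(\|P\varphi\|^2+\|P\varphi\|\|\nabla N\|+\|N\|^2\bigr)+\|v_1\|_4\|\varphi\|_4\|\varphi\|_{-1}\\
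&+\|u\|\bigl(\|\varphi\|_{-1}+\|PN\|\bigr).
\end{align*}
By \eqref{form} this implies
\begin{equation}\label{Y}
Y'+c\mathcal D\le\ell Y+C\|u\|\bigl(\|\varphi\|_{-1}+\|PN\|\bigr).
\end{equation}
Since $\|P\varphi\|\le C\|\nabla\varphi\|$, we also have
\begin{equation}\label{Sig}
\|\Sigma_1-\Sigma_2\|_{4/3}\le C\Lambda_0\mathcal D^{1/2},\qquad\Lambda_0=\|\nabla\phi_1\|_4+\|\nabla\phi_2\|_4+\|P\|_4\in L^4(0,T).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:2D}$(iii)$}
Here $\rho$ is constant and $J=0$. Test the difference of the momentum equations with $z=A^{-1}u$. Lemma~\ref{lem:stokes} and \eqref{Sig} give
\begin{align*}
\tfrac\rho2\tfrac d{dt}\|\nabla z\|^2+c\|u\|^2\le{}&\ell\|\nabla z\|^2+C\|\nabla v_2\|\|\varphi\nabla z\|\\
&+C\bigl((\|v_1\|_4+\|v_2\|_4)\|u\|+\Lambda_0\mathcal D^{1/2}\bigr)\|\nabla z\|^{1/2}\|u\|^{1/2}.
\end{align*}
For $r\ge4$ we have $\|\varphi\|_r\le C\sqrt r\|\nabla\varphi\|$. Since $u\in L^\infty L^2$, it follows that $\|\varphi\nabla z\|\le C\sqrt r\|\nabla\varphi\|\|\nabla z\|^{1-2/r}$.

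Add \eqref{Y}, and use \eqref{form} and Young's inequality. The bounded function $Z=Y+\frac\rho2\|\nabla z\|^2$ then satisfies $Z'\le r\ell Z^{1-2/r}$, with $\ell$ independent of $r$. Thus $Z(t)\le(2\int_0^t\ell)^{r/2}$. Letting $r\to\infty$ gives $Z=0$ as long as $2\int_0^t\ell<1$. Finitely many such steps cover $[0,T]$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:2D}$(ii)$}
Both solutions satisfy \eqref{R} on $(0,T)$ and are continuous in the energy space. Since the argument can be restarted at any time, it suffices to prove that they agree on some interval $[0,\tau_0]$. For small $\tau_0\le1$ put
\[
K=\sup_{0<t\le\tau_0}t^{-1/2}\|u\|_{L^2(Q_t)}\le\|u\|_{L^\infty L^2}.
\]
We show that $K\le C\tau_0^{1/13}K$. Fix $\tau\le\tau_0$ with $\|u\|_{L^2(Q_\tau)}>0$.

For a function $g\ge0$ of time, we write $g\preceq_qt^a$ if for every $\delta>0$
\[
t^{-1/q}\|g\|_{L^q(t/2,t)}\le C_\delta t^{a-\delta}\qquad(0<t\le\tau),
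\]
with $C_\delta$ independent of $\tau$ and $\tau_0$. The notation $g\preceq_qKt^a$ has the obvious meaning. By H\"older's inequality, $q$ may be lowered, and both $a$ and $1/q$ add under products. If $g\preceq_1t^a$ with $a>-1$, then $\int_0^\tau g\le C_\delta\tau^{1+a-\delta}$.

\emph{Step 1: bounds on the differences.} By \eqref{Y} and $P\in L^pL^\infty$ for all $p<\infty$,
\[
Y(t)^{1/2}+\Bigl(\int_0^t\mathcal D\Bigr)^{1/2}\le C\int_0^t\|u\|\|P\|_\infty\le C_\delta Kt^{1-\delta}.
\]
Put $X=\beta\nabla\mathcal N\varphi$, so that $\dvr X=-\beta\varphi$ and $X\cdot n=0$. We obtain
\begin{equation}\label{X}
Y^{1/2}\preceq_\infty Kt,\qquad\mathcal D^{1/2}+\|X\|_{H^2}\preceq_2Kt^{1/2},\qquad\|X\|_\infty\preceq_4Kt^{3/4}.
\end{equation}
Lemma~\ref{lem:CH} and \eqref{B} give, for $U_i=J_i/\rho(\phi_i)$,
\begin{equation}\label{U}
\|U_i\|_\infty\preceq_4t^{-3/4},\qquad\|\nabla U_i\|_8\preceq_2t^{-1},\qquad\Lambda_0\preceq_\infty t^{-1/4}.
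\end{equation}

\emph{Step 2: a gain for $U_1-U_2$.} Put $\varphi_\lambda=\phi_{1,\lambda}-\phi_{2,\lambda}$ and $\omega=\mu_{1,\lambda}-\mu_{2,\lambda}$. Then $\varphi_\lambda-\varphi=\lambda\Delta\omega$. By \eqref{semi} and $\|W_1-W_2\|_{4/3}\le C\|N\|_{H^1}$,
\[
\lambda\|\nabla\omega\|^2=\int_\Omega(\varphi-\varphi_\lambda)\omega\le\|\varphi\|_{-1}\|\nabla\omega\|+C\|\varphi_\lambda\|_{-1}^2+C\|N\|_{H^1}^2 .
\]
Also $\|\varphi_\lambda\|_{-1}\le\|\varphi\|_{-1}+\lambda\|\nabla\omega\|$. So for small $\lambda$,
\[
\|\nabla\omega\|\le C\bigl(\lambda^{-1}\|\varphi\|_{-1}+\lambda^{-1/2}\|N\|_{H^1}\bigr).
\]
On $(t/2,t)$ choose $\lambda=t^{4/3}$. Use \eqref{X} with $K\le C$, and the second assertion of Lemma~\ref{lem:CH}. This gives $\|\nabla(\mu_1-\mu_2)\|\preceq_2t^{-1/3}$. Since $\|\nabla\mu_i\|_{H^2}\preceq_2t^{-1}$, Agmon's inequality yields $\|J_1-J_2\|_\infty\preceq_2t^{-2/3}$. Furthermore,
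\[
\|\varphi\|_\infty\le C\|\varphi\|_{-1}^{1/4}\|\nabla\varphi\|^{1/4}\|\varphi\|_{H^2}^{1/2}\preceq_8t^{1/8}.
\]
Together with \eqref{U}, these bounds imply
\begin{equation}\label{dU}
\|U_1-U_2\|_\infty\preceq_2t^{-2/3}.
\end{equation}

\emph{Step 3: the dual problem.} Write $\rho_i=\rho(\phi_i)$ and $m_i=\rho_iv_i+J_i$, and put $f=\tau^{-1/2}u/\|u\|_{L^2(Q_\tau)}$. By Lemma~\ref{lem:lin}$(a)$ there is a solution on $(0,\tau)$ of
\[
-\rho_1\partial_tw-m_1\cdot\nabla w-\dvr(2\nu(\phi_1)\D w)+\nabla q=f+\rho_1\PP\bigl((v_2\cdot\partial_jw)_{j}\bigr),\qquad w(\tau)=0 .
\]
We have $\int_0^\tau\|f\|\le1$ and $\int_0^\tau t\|f\|^2\le1$. Test with $w$. The last term contributes at most $C\|w\|_4\|v_2\|_4\|\nabla w\|$, because $\PP$ is bounded on $L^4$. Hence $\sup\|w\|^2+\int_0^\tau\|\nabla w\|^2\le C$.

Put $\dot w=\partial_tw+U_1\cdot\nabla w$ and $\dot v_2=\partial_tv_2+U_2\cdot\nabla v_2$. Lemma~\ref{lem:lin}$(b)$ applies to $w$, and by \eqref{vlin} also to $v_2$. For $z\in\{w,v_2\}$ it gives
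\begin{equation}\label{w}
\|\nabla z\|\preceq_\infty t^{-1/2},\quad\|\dot z\|\preceq_2t^{-1},\quad\|\nabla z\|_4\preceq_4t^{-3/4},\quad\|z\|_r\preceq_\infty t^{\frac1r-\frac12}\ \ (2\le r<\infty).
\end{equation}

\emph{Step 4: the duality identity.} We have $\partial_t\rho_i+\dvr m_i=0$ and $m_i\cdot n=0$, and the $J_i$ are gradients. So the Helmholtz decomposition of $m_1-m_2$ is
\[
m_1-m_2=\partial_tX+\PP(\rho_1u+\beta\varphi v_2).
\]
Test the difference of the momentum equations with $w$ on $(\eps,\tau)$, and use $v_1\otimes m_1-v_2\otimes m_2=u\otimes m_1+v_2\otimes(m_1-m_2)$. By the choice of $w$, the terms containing $u$ add up to $-\iint u\cdot f$. Integration by parts in space and time gives
\[
\int_\eps^\tau\!\!\int_\Omega\Bigl(\beta\varphi v_2\cdot\partial_tw+v_2\cdot(\partial_tX\cdot\nabla)w\Bigr)=\int_\eps^\tau I_1-\int_\Omega\bigl[v_2\cdot(X\cdot\nabla)w\bigr](\eps),
\]
where
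\[
I_1=\int_\Omega X_j\bigl(\partial_jv_2\cdot\partial_tw-\partial_tv_2\cdot\partial_jw\bigr).
\]
This is immediate for $w$ smooth in time, and follows in general by density. Therefore
\begin{equation}\label{dual}
\int_\eps^\tau\!\!\int_\Omega u\cdot f=\int_\Omega\bigl[(\rho_1v_1-\rho_2v_2)\cdot w-v_2\cdot(X\cdot\nabla)w\bigr](\eps)+\int_\eps^\tau(I_1+I_2),
\end{equation}
with
\[
I_2=\int_\Omega\Bigl(\beta v_2\cdot(\PP(\varphi v_2)\cdot\nabla)w-2(\nu(\phi_1)-\nu(\phi_2))\D v_2:\D w+(\Sigma_1-\Sigma_2):\nabla w\Bigr).
\]
The initial data are attained strongly, and $\|X\|_\infty\|\nabla w\|\preceq_4t^{1/4}$. Hence the term at time $\eps$ in \eqref{dual} tends to zero along a sequence $\eps\to0$.

\emph{Step 5: conclusion.} By \eqref{Sig}, \eqref{X}, \eqref{U} and \eqref{w},
\[
|I_2|\le C\bigl(\|v_2\|_4^2+\|\nabla v_2\|+\Lambda_0\bigr)\mathcal D^{1/2}\|\nabla w\|_4\preceq_1Kt^{-3/4}.
\]
Substituting $\dot w$ and $\dot v_2$ for the time derivatives, we write $I_1=I_{11}+I_{12}+I_{13}$ with
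\begin{align*}
I_{11}&=\int_\Omega X_j\bigl(\partial_jv_2\cdot\dot w-\dot v_2\cdot\partial_jw\bigr),\\
I_{12}&=\int_\Omega X_j(U_1)_k\bigl(\partial_kv_2\cdot\partial_jw-\partial_jv_2\cdot\partial_kw\bigr),\\
I_{13}&=-\int_\Omega X_j(U_1-U_2)_k\,\partial_kv_2\cdot\partial_jw .
\end{align*}
From \eqref{X}, \eqref{dU} and \eqref{w} we get
\[
|I_{11}|\preceq_1Kt^{\frac34-\frac12-1}=Kt^{-3/4},\qquad|I_{13}|\preceq_1Kt^{\frac34-\frac23-1}=Kt^{-11/12}.
\]
The bracket in $I_{12}$ is a Jacobian, and $w$ vanishes on $\partial\Omega$. So we may move the derivative from $w$ to $X_j(U_1)_k$, and the second derivatives of $v_2$ cancel. This gives
\[
|I_{12}|\le C\bigl(\|\nabla X\|_8\|U_1\|_\infty+\|X\|_\infty\|\nabla U_1\|_8\bigr)\|\nabla v_2\|\|w\|_{8/3}\preceq_1Kt^{-\frac14-\frac12-\frac18}=Kt^{-7/8}.
\]
Thus \eqref{dual} yields $\tau^{-1/2}\|u\|_{L^2(Q_\tau)}\le CK\tau^{1/13}$. Taking the supremum over $\tau\le\tau_0$, we find $K=0$ for small $\tau_0$. Then $Y=0$ by \eqref{X}, and $\mu_1=\mu_2$ by \eqref{sys}$_5$. \hfill$\Box$

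\section{Proof of Theorem~\ref{thm:non}}
Put $s=\log(1/|x|)$. Let $\Theta$ be smooth and nondecreasing, with $\Theta=0$ near $s=0$ and $\Theta(s)=s^{3/8}$ for $s\ge1$. Define $M_0=(\cos\Theta(s),\sin\Theta(s),0)$. Then
\begin{equation}\label{tail}
\int_{\{s>s_0\}}|\nabla M_0|^2=\tfrac{9\pi}8s_0^{-1/4}\qquad(s_0\ge1).
\end{equation}
All solutions below have $v=0$, and we write $E(M,\phi)$ for the energy. Put
\[
E_*=E(M_0,0),\qquad e_0=\tfrac{9\pi}{16}2^{1/4}\xi_+,\qquad e_1=e_0+\tfrac{9\pi}{16}(4^{1/4}-2^{1/4})(\xi_+-\xi_-).
\]
For small $t$ let $S=S(t)=\log(1/t)$. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Define $M_S\in H^2_n$ like $M_0$, with $\Theta'(s)$ replaced by $\Theta'(s)\chi(s-S/2)$. Then $M_S=M_0$ for $|x|\ge\sqrt t$, and
\begin{equation}\label{MS}
\|M_S-M_0\|\le C\sqrt t,\qquad\|\Delta M_S\|+\|\nabla M_S\|_\infty\le Ct^{-1/2}S^{-5/8}.
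\end{equation}

\subsection{Two energy levels}
\begin{lemma}\label{lem:two}
Consider a sequence of times $t\to0$. For each of them let $M,\phi\in H^2_n$ be radial, with $|M|\le1$, $|\phi|<1$ and $\Psi'(\phi)\in L^2$. Define $G$ and $\mu$ as in \eqref{sys}. Suppose that, with a fixed $C$,
\begin{gather}
\|M\|_{H^1}+\|\phi\|_{H^1}\le C,\qquad\|M-M_0\|+\|\phi\|_{(H^1)'}\le C\sqrt t,\label{h1}\\
t\bigl(\|\nabla\mu\|^2+\|G\|^2\bigr)\le S^{-3/4}.\label{h2}
\end{gather}
Then a subsequence of $S^{1/4}(E_*-E(M,\phi))$ converges to $e_0$ or to $e_1$. If $\phi=0$, the limit is $e_0$.
\end{lemma}
\begin{proof}
\emph{Step 1: the magnetization.} Integrating by parts and using \eqref{MS}--\eqref{h2}, we get
\[
\Bigl|\int_\Omega\xi(\phi)\nabla M\cdot\nabla(M-M_S)\Bigr|+\Bigl|\int_\Omega\xi(\phi)\nabla M_S\cdot\nabla(M-M_S)\Bigr|\le CS^{-3/8}.
\]
Also $\int(|M|^2-1)^2\le Ct$. Hence
\begin{equation}\label{s1}
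\|\nabla(M-M_S)\|^2=o(S^{-1/4}),\qquad\int_\Omega\xi(\phi)W=\frac12\int_\Omega\xi(\phi)|\nabla M_S|^2+o(S^{-1/4}).
\end{equation}

\emph{Step 2: the outer region.} By interpolation, $\|\phi\|\le Ct^{1/4}$. Since $\phi$ is radial,
\[
|\phi(x)|^2\le C|x|^{-1}\|\phi\|\|\phi\|_{H^1}\le Ct^{1/4}/|x| .
\]
So for every $a<\frac14$, eventually $\xi(\phi)=\xi_+$ and $\xi'(\phi)=0$ on $\{s\le aS\}$.

\emph{Step 3: the inner region.} Write $-\Delta\phi=h+Q$, where $h=\mu-\Psi'(\phi)$ and $Q=-\xi'(\phi)W\ge0$. As in \eqref{W2p}, $\|\mu\|_{H^1}\le Ct^{-1/2}S^{-3/8}$. Let $k=\max_{[b_-,b_+]}|F'|$. Test the equation with truncations of $\pm(\pm F'(\phi)-k)_+^{p-1}$. These functions vanish where $Q\ne0$, so $\|h\|_p\le C_pt^{-1/2}$ for all $p<\infty$.

Regard $\phi$ as a function of $s$, and put $q(s)=\int_{\{|x|<e^{-s}\}}Q$. Fix $a>\frac14$ and take $p$ large. The divergence theorem and H\"older's inequality give
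\[
2\pi\,\partial_s\phi=q(s)+O(t^\gamma)\qquad\text{for }s\ge aS,\text{ with some }\gamma=\gamma(a)>0 .
\]
The function $q$ is nonnegative and nonincreasing, and $|\phi|\le1$. Integrating over $(a'S,aS)$ with $\frac14<a'<a$, we obtain
\begin{equation}\label{s3}
q(aS)\le C_a/S,\qquad|\partial_s\phi|\le C_a/S\quad\text{for }s\ge aS .
\end{equation}
Along a subsequence, the functions $a\mapsto\phi(aS)$ therefore converge locally uniformly on $(\frac14,\infty)$ to a continuous function $\Phi$.

\emph{Step 4: the dichotomy.} By \eqref{tail} and \eqref{s1}, the integral of $W$ over $\{|s/S-\frac14|<\eps\}$ is at most $(C\eps+o(1))S^{-1/4}$. With Step 2 and \eqref{s3}, this gives $\int Q=o(S^{-1/4})$. By \eqref{s1}, also $\int|\xi'(\phi)||\nabla M_S|^2=o(S^{-1/4})$. Rescaling $s=aS$ shows that
\[
\int_{1/4}^{1/2}|\xi'(\Phi(a))|\,a^{-5/4}\,da=0 .
\]
By continuity, either $\Phi\le b_-$ on all of $(\frac14,\frac12)$, or $\Phi\ge b_+$ on all of $(\frac14,\frac12)$.

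Finally, test the equation with $\phi$. Since $-r\Psi'(r)\le C|r|$,
\[
\|\nabla\phi\|^2\le\|\mu\|_{H^1}\|\phi\|_{(H^1)'}+C\|\phi\|_1+\int_\Omega Q=o(S^{-1/4}).
\]
Moreover $|\int(\Psi(\phi)-\Psi(0))|\le C\|\phi\|_1\le Ct^{1/4}$. Hence
\[
E_*-E(M,\phi)=\frac{\xi_+}2\int_{\{s>S/2\}}|\nabla M_0|^2+\frac12\int_{\{S/4<s<S/2\}}(\xi_+-\xi(\phi))|\nabla M_0|^2+o(S^{-1/4}).
\]
By \eqref{tail}, the two alternatives give the limits $e_0$ and $e_1$.
\end{proof}

For a radial solution, call $t$ \emph{good} if \eqref{h2} and the regularity required in the lemma hold at time $t$. Suppose that $\int_0^T(\|\nabla\mu\|^2+\|G\|^2)\le C$. Then, for $S_1$ large depending only on $C$,
\begin{equation}\label{good}
\text{there is a good time $t$ with }S_1-2S_1^{7/8}\le S(t)\le S_1-S_1^{7/8}.
\end{equation}
Otherwise this integral would be at least $S_1^{1/8}$, because $dt/t=-dS$.

\subsection{The first solution}
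Take $v=0$, $\phi=0$ and $\mu=\Psi'(0)$. Let $M$ solve $\partial_tM=\xi_+(\Delta M-\alpha^{-2}(|M|^2-1)M)$ with Neumann conditions and initial value $M_0$. Then $M$ is radial, so $G\nabla M$ is a gradient, and we have a weak solution of \eqref{sys}. It satisfies \eqref{h1}. By Lemma~\ref{lem:two} and \eqref{good},
\begin{equation}\label{first}
S^{1/4}\bigl(E_*-E(M(t),0)\bigr)\to e_0\qquad\text{along a sequence }t\to0 .
\end{equation}

\subsection{The second solution}
For small $\tau$ put $S_\tau=S(\tau)$. Let $\phi_0^\tau$ equal $0$ for $s\le S_\tau/3$, equal $b_+$ for $s\ge2S_\tau/5$, and be affine in $s$ in between. Then
\[
\|\nabla\phi_0^\tau\|^2\le C/S_\tau,\qquad\|\phi_0^\tau\|_{(H^1)'}\le C\|\phi_0^\tau\|_{4/3}\le C\sqrt\tau .
\]
On $\{2S_\tau/5<s<S_\tau/2\}$ we have $\xi(\phi_0^\tau)=\xi_-$. So by \eqref{tail} there is $e\in(e_0,e_1)$ such that, for all small $\tau$,
\begin{equation}\label{start}
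S_\tau^{1/4}\bigl(E_*-E(M_{S_\tau},\phi_0^\tau)\bigr)\ge e .
\end{equation}
By \cite{KMS} and Theorem~\ref{thm:2D}$(ii)$, there is exactly one weak solution $(v^\tau,M^\tau,\phi^\tau,\mu^\tau)$ with data $(0,M_{S_\tau},\phi_0^\tau)$. By uniqueness it is invariant under $O(2)$. Thus $M^\tau$ and $\phi^\tau$ are radial. The velocity $v^\tau$ is parallel to $x$ and divergence free, so $v^\tau=0$.

Its energy $E^\tau(t)$ is nonincreasing by Theorem~\ref{thm:2D}$(i)$, and $|M^\tau|\le1$ by Theorem~\ref{thm:reg}$(i)$. The energy identity bounds $\partial_tM^\tau$ in $L^2L^2$ and $\partial_t\phi^\tau$ in $L^2(H^1)'$. Hence \eqref{h1} holds for all $t\ge\tau$, uniformly in $\tau$.

Put $\mathcal G^\tau(t)=S(t)^{1/4}(E_*-E^\tau(t))$ and $e'=(e+e_0)/2$. By Lemma~\ref{lem:two} there is $t_*>0$, independent of $\tau$, such that
\begin{equation}\label{gap}
\mathcal G^\tau(t)\notin[e',e]\qquad\text{for every good }t\in[\tau,t_*].
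\end{equation}
We decrease $t_*$ so that \eqref{good} holds for $S_1\ge S(t_*)$ and $e\,(1-2S(t_*)^{-1/8})^{1/4}\ge e'$.

Starting from $t_0=\tau$, choose good times $t_1<t_2<\dots$ by \eqref{good}, until $t_*$ is passed. By \eqref{start}, $\mathcal G^\tau(t_0)\ge e$. Suppose that $\mathcal G^\tau(t_j)\ge e$ and $t_j\le t_*$. The monotonicity of $E^\tau$ gives $\mathcal G^\tau\ge e'$ on $[t_j,t_{j+1}]$. If $t_{j+1}\le t_*$, then \eqref{gap} improves this to $\mathcal G^\tau(t_{j+1})\ge e$. By induction,
\begin{equation}\label{second}
S(t)^{1/4}\bigl(E_*-E^\tau(t)\bigr)\ge e'>e_0\qquad\text{for }\tau\le t\le t_* .
\end{equation}

Now let $\tau\to0$. By \eqref{W2p} and Proposition~\ref{prop:ell}, the functions $\mu^\tau$, $(M^\tau,\phi^\tau)$ and $\Psi'(\phi^\tau)$ are bounded in $L^2H^1$, $L^2H^2$ and $L^2L^2$, respectively. By the Aubin--Lions lemma, a subsequence of $(M^\tau,\phi^\tau)$ converges in $L^2H^1\cap C([0,T];L^2)$ and a.e. This suffices to pass to the limit in every term of \eqref{sys}.

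By lower semicontinuity, the limit satisfies $E(M(t),\phi(t))\le E_*$, and it satisfies \eqref{second} for all $0<t\le t_*$. The first of these bounds and the weak continuity at $t=0$ give
\[
\int_\Omega\xi(\phi(t))|\nabla(M(t)-M_0)|^2+\|\nabla\phi(t)\|^2\to0\qquad\text{as }t\to0 .
\]
So the limit is a weak solution with data $(0,M_0,0)$. By \eqref{first} and \eqref{second}, it differs from the first solution on every interval $(0,t)$. Both solutions satisfy the energy identity by Theorem~\ref{thm:2D}$(i)$. \hfill$\Box$

\end{document}
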